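\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}

\title{\bf An elementary proof that well-separable graphs embed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csaba proved that a large graph of order $n$ and minimum degree at least
$(1-\frac{1}{2(k-1)}+\gamma)n$ contains every $k$-colorable well-separable graph of
order $n$ and bounded degree. We give a short proof by greedy embedding, which needs
neither the Regularity Lemma, nor the Blow-up Lemma, nor the Hajnal--Szemer\'edi
Theorem. The only results quoted are Hall's theorem and Hoeffding's inequality. The
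argument works already at minimum degree $(1-\frac1k+\gamma)n$, so it also proves the
Bandwidth Theorem, with a band-width bound that is polynomial in $\gamma$.
\end{abstract}

\section{Notation}

Graphs are finite and simple, and $\delta$, $\Delta$ and $\chi$ stand for minimum
degree, maximum degree and chromatic number. The neighborhood of a vertex $v$ is
$N(v)$. For a vertex set $T$ we put $N(T)=\bigcup_{v\in T}N(v)$. Every vertex is a
common neighbor of the empty set, and every vertex is a non-neighbor of itself.
Components are identified with their vertex sets. A {\it homomorphism} is a map of
vertices that takes edges to edges, and an {\it embedding} is an injective
homomorphism. We write $H\subset G$ if $H$ has an embedding into $G$.

\section{Introduction}

Which minimum degree forces a graph to contain a given spanning subgraph? For disjoint
cliques the answer is classical.

\begin{theorem}[Hajnal--Szemer\'edi~\cite{HSz}]
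A graph of order $n$ and minimum degree at least $(1-1/k)n$ contains
$\lfloor n/k\rfloor$ disjoint copies of $K_k$.
\end{theorem}

Csaba~\cite{Cs} studied the much larger class of graphs that fall into small pieces
when a few vertices are removed.

\begin{definition}
A graph $H$ of order $n$ is $\alpha$-separable if there is a set $S$ of at most
$\alpha n$ vertices such that no component of $H-S$ has more than $\alpha n$ vertices.
It is well-separable if this holds with $\alpha=o(1)$.
\end{definition}

His main theorem concerns well-separable graphs. We state it in the stronger form that
he also gave.

\begin{theorem}[Csaba~\cite{Cs}]\label{csaba}
Given $\gamma>0$, $\Delta$ and $k\ge2$, there are $\alpha>0$ and $n_0$ with the
following property. If $G$ and $H$ have order $n>n_0$, $H$ is $\alpha$-separable,
$\chi(H)\le k$, $\Delta(H)\le\Delta$ and
$\delta(G)\ge(1-\frac{1}{2(k-1)}+\gamma)n$, then $H\subset G$.
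\end{theorem}

The proof in~\cite{Cs} applies the Regularity Lemma~\cite{Sz} and the
Hajnal--Szemer\'edi Theorem, distributes the exceptional vertices by means of a linear
program, balances the clusters, and ends with the Blow-up Lemma~\cite{KSSz97} with
restricted images. A second proof, which needs only $\delta(G)\ge(1-\frac1k+\gamma)n$,
combines the Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST} with the
relation between separators and band-width found in~\cite{BPTW}. It too depends on the
Regularity Lemma and the Blow-up Lemma.

Other methods have reached related statements. Bounded degree trees were embedded
without regularity in~\cite{CLNSz}. Lee~\cite{Lee} used dependent random choice for
almost spanning degenerate graphs of band-width $n^{1-\eps}$. Covers by complete
blow-ups, used by Lang and Sanhueza-Matamala~\cite{LS} and by Wang and Wei~\cite{WW},
give spanning blow-ups of powers of cycles with clusters of size $O(\log n)$. We know
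of no earlier proof of Theorem~\ref{csaba} that avoids regularity.

We prove the following statement from first principles.

\begin{theorem}\label{main}
Let $k,\Delta\ge2$ and $0<\gamma\le1/k$. Put $r=k(k+1)/2$ and
$$\alpha=\left(\frac{\gamma}{20\Delta^{2r+3}}\right)^{(\Delta+2)^{5r+1}}.$$
If $G$ and $H$ have the same sufficiently large order $n$, $H$ is $\alpha$-separable,
$\chi(H)\le k$, $\Delta(H)\le\Delta$ and $\delta(G)\ge(1-\frac1k+\gamma)n$, then
$H\subset G$.
\end{theorem}

Since $2(k-1)\ge k$, and since we may always decrease $\gamma$ and increase $\Delta$,
this implies Theorem~\ref{csaba}. Apart from the value of $\alpha$, the statement is
known from~\cite{BST,BPTW}; our contribution is the proof.

Several ideas are borrowed. Lemma~\ref{pivot} is dependent random choice with a single
sample. Its good sets, and their use in Lemma~\ref{embed}, follow Fox and
Sudakov~\cite{FS}. Recoloring $H$ near the separator comes from~\cite{Cs}, and joining
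two cliques by exchanging one member at a time goes back to~\cite{KSSz98} (see
also~\cite{WW}). We finish by absorption~\cite{RRSz}. As in~\cite{BMPP}, leftover
vertices take the places of embedded ones, and Lemma~\ref{hall} plays the role of the
robustly matchable graphs of Montgomery~\cite{M}.

Section~\ref{tools} contains two short lemmas, Section~\ref{proof} the proof of
Theorem~\ref{main}, and Section~\ref{band} the application to band-width.

\section{The tools for the proof}\label{tools}

Hall's theorem says that a vertex class $D$ of a bipartite graph can be matched into
the other class if $|N(D')|\ge|D'|$ for all $D'\subseteq D$. Hoeffding's
inequality~\cite{Ho} says that a binomial or hypergeometric variable $\xi$ with at most
$n$ trials satisfies $\Pr(|\xi-{\rm E}\xi|\ge t)\le2e^{-2t^2/n}$. We will use it three
times, always with $t=\Omega(n)$ and with a union bound over polynomially many events.

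The first lemma provides our substitute for regular pairs.

\begin{lemma}\label{pivot}
Let $G$ have order $n$ and $\delta(G)\ge n/2$. Let $0<\eps\le1/2$ and
$\emptyset\ne A\subseteq V(G)$. Then there are a vertex $s\in A$ and a family of
subsets of $N(s)$ of size at most $\Delta$, called good sets, such that
\begin{itemize}
\item[(a)] the empty set is good;
\item[(b)] if $T$ is good and $|T|<\Delta$, then $T\cup\{v\}$ is good for all but at
most $\eps n$ vertices $v\in N(s)$;
\item[(c)] every good set has at least $\eps^\Delta|A|$ common neighbors in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a set {\it poor} if it has fewer than $\eps^\Delta|A|$ common neighbors in $A$.
For $s\in A$ and $T\subseteq N(s)$ with $|T|\le\Delta$, let $p_s(T)$ count the sequences
of $\Delta-|T|$ vertices of $N(s)$, repetitions allowed, whose entries together with
$T$ form a poor set. Each of the $n^\Delta$ sequences of length $\Delta$ is counted in
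$p_s(\emptyset)$ for fewer than $\eps^\Delta|A|$ vertices $s\in A$. So we can fix
$s\in A$ with $p_s(\emptyset)<(\eps n)^\Delta$.

Call $T$ good if $p_s(T)<(\eps n)^{\Delta-|T|}$. Then (a) holds, and (b) follows from
$p_s(T)\ge\sum_{v\in N(s)\setminus T}p_s(T\cup\{v\})$. Finally, $|N(s)|\ge\eps n$, so a
good set is contained in a set that is not poor. This gives (c).
\end{proof}

The second lemma will take care of the last vertices of $G$.

\begin{lemma}\label{hall}
Consider a bipartite graph with classes $V\ne\emptyset$ and $Y$ in which any two
vertices of $V$, equal or not, have more than $q$ common neighbors. Let $V'\subseteq V$
and $|V'|\ge|Y|$. Then there are $D\subseteq V'$ and $Y^*\subseteq Y$ with
$|Y^*|=|D|+q$ such that, for every $W\subseteq V\setminus D$ of size $q$, there is a
perfect matching between $D\cup W$ and $Y^*$.
\end{lemma}

\begin{proof}
Let $D$ be a minimal non-empty subset of $V'$ with $|N(D)|\le|D|+q$; the set $V'$ itself
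satisfies this inequality. Put $Y^*=N(D)$. Every non-empty proper subset $D'$ of $D$
has $|N(D')|>|D'|+q$. Hence $|Y^*|=|D|+q$: if $|D|>1$, take $|D'|=|D|-1$, and if
$|D|=1$, use the hypothesis.

Each vertex of $W$ shares more than $q$ neighbors with a vertex of $D$, so $W$ can be
matched greedily into $Y^*$. This uses $q$ vertices of $Y^*$, and Hall's condition still
holds for $D$ and the other $|D|$ vertices of $Y^*$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

After setting up a greedy embedding procedure, we take three steps.
\begin{itemize}
\item[(1)] Embed a small part of $H$ so that Lemma~\ref{hall} applies. This frees a
linear number of spare vertices.
\item[(2)] Embed the other components one by one, moving along a row of random blocks
of $G$.
\item[(3)] Embed the separator into a reserved set, and match the leftover.
\end{itemize}

Write $V=V(G)$. Fix a separator $S$ of $H$ and a proper coloring
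$c:V(H)\to\{1,\dots,k\}$. A ball of radius $2r+2$ in $H$ has at most
$\Lambda=\Delta^{2r+3}$ vertices. Define
$$\eps_0=\frac{\gamma}{20\Lambda},\qquad \eps_{i+1}=\eps_i^{\Delta+2},\qquad
\rho=\eps_{2r},\qquad \eta=\eps_{2r+1},\qquad \sigma=\eps_{3r}.$$
Then $\alpha=\eps_{5r+1}\le\sigma\le\eta^4$, and every $\eps_i$ is at most $1/(20k)$
and at most $1/(20\Lambda)$. The set $S'$ of vertices within distance $2r+2$ of $S$
satisfies
\begin{equation}\label{sep}
|S'|\le\Lambda\alpha n\le\eps_{5r}n .
\end{equation}
A vertex of $G$ has at most $(1/k-\gamma)n$ non-neighbors, so any set of at most $k$
vertices has at least $k\gamma n\ge2\gamma n$ common neighbors. Choose
$R\subseteq V$ of size $\lfloor\eta n/2\rfloor$ at random. By Hoeffding's inequality we
may assume that
\begin{equation}\label{common}
\begin{array}{l}
\mbox{any set of at most $k$ vertices has at least $\gamma|R|\ge\sigma n$ common}\\
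\mbox{neighbors in $R$, and at least $\gamma n\ge\eps_0n$ outside $R$.}
\end{array}
\end{equation}

\subsection{Cells of $G$}

A {\it cell of level $i$} is a pair $(A,i)$, where $i\ge0$ is an integer,
$A\subseteq V$ and $|A|\ge\eps_in$. It {\it lies in} $U$ if $A\subseteq U$. For each
cell, apply Lemma~\ref{pivot} with $\eps=\eps_i$, and fix the resulting vertex $s$, its
{\it pivot}, and its good sets.

Two cells $(A,i)$ and $(A',i')$ with $i<i'$ are {\it adjacent} if the pivot of $(A',i')$
is adjacent to all of $A$. Cells of equal level are not adjacent. The resulting graph
$\Gamma$ on the cells takes the place of the reduced graph. The next fact is immediate
from the definitions.

\begin{fact}\label{new}
If some cells have levels greater than $i$, and their pivots have at least $\eps_in$
common neighbors in $U$, then these common neighbors form a cell of level $i$ that lies
in $U$ and is adjacent to all of the given cells.
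\end{fact}

A {\it frame} is a sequence $P=(P(1),\dots,P(k))$ of pairwise adjacent cells.

\subsection{Assigning and embedding vertices of $H$}

At every moment each vertex of $H$ is either {\it embedded} or {\it waiting}. A
{\it state} consists of an embedding $\varphi$ into $G$ of the graph induced by the
embedded vertices, and a homomorphism $\kappa$ into $\Gamma$ of the graph induced by
the waiting vertices, such that
\begin{quote}
for every waiting vertex $x$, the set $T_x$ of images of its embedded neighbors is good
for the cell $\kappa(x)$.
\end{quote}
The images under $\varphi$ are {\it occupied}. The level of a waiting vertex $x$ is that
of $\kappa(x)$, and $x$ {\it waits on} the frame $P$ if $\kappa(x)=P(c(x))$. We change
states by two operations.

\begin{lemma}[Embedding]\label{embed}
Let $x$ be a waiting vertex of lowest level, with $\kappa(x)=(A,i)$. Suppose that at
most $\eps_{i+1}n$ vertices of $A$ are occupied. Then there are at least $\eps_{i+1}n$
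vertices $v\in A$ for which setting $\varphi(x)=v$ gives a state.
\end{lemma}

\begin{proof}
By Lemma~\ref{pivot}(c), $T_x$ has at least $\eps_i^{\Delta+1}n$ common neighbors in
$A$. If $y$ is a waiting neighbor of $x$, then $\kappa(y)$ is adjacent to $\kappa(x)$.
So it has level greater than $i$, and its pivot is adjacent to all of $A$. As
$|T_y|<\Delta$, Lemma~\ref{pivot}(b) shows that $T_y\cup\{v\}$ is good for $\kappa(y)$
for all but at most $\eps_{i+1}n$ vertices $v\in A$. Discarding these exceptions for
each $y$, and the occupied vertices, leaves at least
$\eps_i^{\Delta+1}n-(\Delta+1)\eps_{i+1}n\ge\eps_{i+1}n$ choices.
\end{proof}

To {\it embed below level $\ell$} means to apply Lemma~\ref{embed} repeatedly until no
waiting vertex has level less than $\ell$.

\begin{lemma}[Reassigning]\label{move}
Let $X\subseteq V(H)$ and $a\ge0$. Suppose that all vertices within distance $r$ of $X$
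wait on a frame $P$ whose levels are at least $a+r$. Let $\pi$ be a permutation of the
colors, and let $U_0,\dots,U_k\subseteq V$ satisfy:
\begin{itemize}
\item[(i)] any set of at most $k$ vertices has at least $\eps_an$ common neighbors in
$U_0$;
\item[(ii)] for $1\le j\le k$, any set of at most $j-1$ vertices has at least $\eps_an$
common neighbors in $U_j$.
\end{itemize}
Then we can change $\kappa$ at vertices of distance less than $r$ from $X$ to get a state
in which $X$ waits on a frame $Q$, with $Q(\pi(j))$ lying in $U_j$ for all $j$. The cells
of $Q$, and all other newly assigned cells, have levels in $[a,a+r)$. Each reassigned
vertex waits on $Q$ or has a cell lying in $U_0$.
\end{lemma}

\begin{proof}
We create $r=k+\binom k2$ cells by Fact~\ref{new}, giving them the levels
$a+r-1,a+r-2,\dots,a$ in turn. First use (ii) to create $Q(\pi(1)),\dots,Q(\pi(k))$ in
$U_1,\dots,U_k$, each adjacent to the preceding ones.

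Next we transform $P$ into $Q$, one entry at a time. For $j=1,\dots,k$, suppose that the
current frame begins with $Q(1),\dots,Q(j-1)$. For $i=j+1,\dots,k$, use (i) to replace
its $i$th entry by a new cell in $U_0$ adjacent to the other $k-1$ entries and to $Q(j)$.
Now all entries except possibly the $j$th are adjacent to $Q(j)$, and we replace the
$j$th by $Q(j)$. In total there are $r$ replacements. So we obtain frames
$P=F_r,F_{r-1},\dots,F_0=Q$, of which consecutive ones differ in just one entry.

Set $\kappa(x)=F_d(c(x))$ for every $x$ at distance $d\le r$ from $X$. For $d=r$ this
changes nothing. If an edge has a reassigned end, then its ends have different colors,
and their distances from $X$ are at most $r$ and differ by at most one. Hence their cells
are different entries of a single frame, and are adjacent. Finally, a reassigned vertex
has no embedded neighbor, and the empty set is good.
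\end{proof}

By (\ref{common}) and Fact~\ref{new} there is a frame $P$ whose cells lie in $R$ and have
levels in $[4r,5r)$. We start from the state in which all of $H$ waits on this frame.

If $C$ is a union of components of $H-S$, its {\it core} is the set of its vertices at
distance more than $r$ from $S$. Every vertex within distance $r$ of the core belongs to
$C$, and every vertex of $C$ outside the core belongs to $S'$.

\subsection{Gaining spare vertices}\label{absorb}

Let $C_0$ be a union of components of $H-S$ with $\rho n/2\le|C_0|\le\rho n$. In this
subsection we only embed vertices of $C_0$, and only at levels below $2r$. At most
$\rho n=\eps_{2r}n$ vertices are ever occupied, so Lemma~\ref{embed} always applies and
offers at least $\rho n$ choices.

Apply Lemma~\ref{move} to the core of $C_0$, with $a=r$ and all $U_j=V\setminus R$. The
core now waits on a frame $P'$ with levels in $[r,2r)$. Let $Y$ be a maximal subset of
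$C_0\setminus S'$ whose vertices have pairwise distances greater than $2r+2$. By
(\ref{sep}), $|Y|\ge\rho n/(4\Lambda)$. The balls of radius $r+1$ around the vertices of
$Y$ are disjoint and lie in the core of $C_0$.

We treat the vertices $y\in Y$ in turn. A {\it step at $y$} consists of applying
Lemma~\ref{move} to $X=\{y\}\cup N(y)$ and $P'$, with $a=0$, any $\pi$ and any sets
$U_j\subseteq V\setminus R$ satisfying (i) and (ii), and then embedding below level $r$.
Such a step embeds $y$ and $N(y)$, and leaves the other balls unchanged. Afterwards, we
say that $v\in V$ {\it fits} $y$ if $v$ is adjacent to all of $\varphi(N(y))$.

Given the previous steps, let $\cal M$ be the set of all maps $N(y)\to V$ that some step
at $y$ produces. With $d=|N(y)|$ we have $|{\cal M}|\le n^d$. For any $u,w\in V$, one
possible choice is
$$\pi(k)=c(y),\qquad U_0=U_k=V\setminus R,\qquad
U_1=\dots=U_{k-1}=(N(u)\cap N(w))\setminus R.$$
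Indeed, (i) and (ii) follow from (\ref{common}), since for $j<k$ the vertices $u,w$ and
$j-1$ others are at most $k$ vertices. With this choice each neighbor of $y$ is embedded
into $N(u)\cap N(w)$, and has at least $\rho n$ possible images when its turn comes. So
at least $(\rho n)^d$ maps in $\cal M$ make both $u$ and $w$ fit $y$.

Pick a map from $\cal M$ uniformly at random, and perform a step that produces it. For
every $u,w\in V$, and whatever happened earlier, both fit $y$ with probability at least
$\rho^\Delta$. The number of $y\in Y$ that both fit therefore stochastically dominates a
binomial variable with mean
$$\rho^\Delta|Y|\ge\rho^{\Delta+1}n/(4\Lambda)\ge5\rho^{\Delta+2}n=5\eta n.$$
By Hoeffding's inequality we can fix an outcome in which, for all $u,w\in V$, this
number exceeds $q=\lceil\eta n\rceil$.

Now embed below level $2r$. The core of $C_0$ is then embedded, no vertex of $R$ is
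occupied, and all waiting vertices wait on $P$.

Apply Lemma~\ref{hall} to the bipartite graph in which $v\in V$ is joined to $y\in Y$ if
$v$ fits $y$, taking for $V'$ the unoccupied vertices outside $R$. We get sets $D$ and
$Y^*$. Remove $Y^*$ from $H$, so that its images become unoccupied. No vertex of $Y^*$
has a waiting neighbor, so we have a state for $H-Y^*$, and we continue with this graph.
The set $D$ will stay unoccupied until the final matching.

Let $Z$ be the set of unoccupied vertices outside $R\cup D$. Since $|Y^*|=|D|+q$,
\begin{equation}\label{spare}
|Z|\ge n-|C_0|+q-|R|\ge n-|C_0|+\eta n/2.
\end{equation}

\subsection{Embedding the other components}

By (\ref{spare}) we have $|Z|\ge(1-\rho)n$, so every vertex has at most
$(1/k-\gamma/2)|Z|$ non-neighbors in $Z$. Let $b=\lfloor\eta^2n\rfloor$ and
$m=\lfloor|Z|/b\rfloor$. Choose disjoint {\it blocks} $B_1,\dots,B_m\subseteq Z$ of size
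$b$ at random. By Hoeffding's inequality we may assume that
\begin{equation}\label{block}
\mbox{every vertex of $G$ has at most $b/k$ non-neighbors in each block.}
\end{equation}

Let $C_1,\dots,C_t$ be the components of $H-S$ outside $C_0$. List the color classes of
each $C_h$ in some order as $C_h^1,\dots,C_h^k$, so that for every $h$ the $k$ totals
$|C_1^j|+\dots+|C_h^j|$ differ pairwise by at most $\alpha n$. This can be done one
component at a time: add the largest class to the smallest total, the second largest to
the second smallest, and so on.

Put $C_h$ into {\it round}
$$\tau=\left\lfloor\frac{|C_1|+\dots+|C_{h-1}|}{(1-\eta/4)b}\right\rfloor .$$
By (\ref{spare}), $(\tau+k)b\le n-|C_0|+\eta n/3+kb\le|Z|$, so $\tau+k\le m$. Let
$L_{\tau,j}$ be the union of the classes $C_h^j$ over the components of round $\tau$. A
round has at most $(1-\eta/4)b+\alpha n$ vertices, and the sizes of
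$L_{\tau,1},\dots,L_{\tau,k}$ differ pairwise by at most $2\alpha n$. As
$\eta b/(4k)\ge4\eta^4n$, we get
\begin{equation}\label{lot}
|L_{\tau,j}|\le(1-\eta/4)b/k+3\alpha n\le b/k-\sigma n.
\end{equation}

We process $C_1,\dots,C_t$ in order, maintaining the following: between components all
waiting vertices wait on $P$; each embedded vertex of $L_{\tau,j}$ is in $B_{\tau+j}$ or
in $R$; and only vertices of $S'$ are embedded into $R$.

Suppose that $C_h$ is next and belongs to round $\tau$. Let $U_0=R$, and for
$1\le j\le k$ let $U_j$ be the unoccupied part of $B_{\tau+j}$. So far this block has
received vertices only from sets $L_{\tau',j'}$ with $\tau'+j'=\tau+j$ and
$\tau'\le\tau$. These have $j\le j'\le k$, so there are at most $k-j+1$ of them, and
(\ref{lot}) gives
$$|U_j|\ge(j-1)b/k+\sigma n.$$
By (\ref{block}), any set of at most $j-1$ vertices has at least $\sigma n=\eps_{3r}n$
common neighbors in $U_j$. Together with (\ref{common}), this lets us apply
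Lemma~\ref{move} to the core of $C_h$, with $a=3r$ and with $\pi(j)$ the color of $C_h^j$.

Then embed below level $4r$. While we do so, a cell lying in $U_j$ with $j\ge1$ contains
at most $|C_h|\le\alpha n$ occupied vertices, and a cell lying in $R$ contains at most
$|S'|$. Both numbers are at most $\eps_{5r}n$ by (\ref{sep}), so Lemma~\ref{embed}
applies throughout. The core of $C_h$ is now embedded into the blocks, and the three
properties are maintained.

\subsection{Finishing the proof}

All cores are embedded, so the vertices that still wait belong to $S'$. They wait on $P$,
whose cells lie in $R$ and have levels below $5r$. Since $R$ receives only vertices of
$S'$, inequality (\ref{sep}) and Lemma~\ref{embed} allow us to embed all of them.

We now have an embedding of $H-Y^*$ into $G-D$. The set $W$ of unoccupied vertices
outside $D$ has size $|Y^*|-|D|=q$. By Lemma~\ref{hall} there is a bijection from $Y^*$ to
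$D\cup W$ that sends each $y$ to a vertex that fits it. The set $Y^*$ is independent, and
its neighbors have kept the images they received in Subsection~\ref{absorb}. So this
bijection completes $\varphi$ to an embedding of $H$ into $G$. \hfill$\Box$

\section{Graphs of small band-width}\label{band}

The {\it band-width} of $H$ is the least $w$ for which the vertices can be ordered so
that the ends of every edge are at most $w$ positions apart. Csaba~\cite{Cs} observed
that small band-width implies separability, and deduced the bipartite case of the
Bollob\'as--Koml\'os conjecture. With Theorem~\ref{main} the same observation gives the
whole conjecture, first proved in~\cite{BST}, with a constant that is polynomial in
$\gamma$ for fixed $k$ and $\Delta$.

\begin{corollary}
Let $k$, $\Delta$, $\gamma$ and $\alpha$ be as in Theorem~\ref{main}, and let
$\beta=\alpha^2/2$. If $G$ and $H$ have the same sufficiently large order $n$, $H$ has
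band-width at most $\beta n$, $\chi(H)\le k$, $\Delta(H)\le\Delta$ and
$\delta(G)\ge(1-\frac1k+\gamma)n$, then $H\subset G$.
\end{corollary}

\begin{proof}
Cut an ordering that attains the band-width into at most $2/\alpha$ intervals, each with
at most $\alpha n$ vertices. Let $S$ consist of the first $\lfloor\beta n\rfloor$
vertices of each interval, or all of them if there are fewer. Then $|S|\le\alpha n$, and
no edge of $H-S$ joins two intervals. Thus $H$ is $\alpha$-separable, and
Theorem~\ref{main} applies.
\end{proof}

\end{document}
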